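\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{parskip,amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bC}{\mathbb C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cS}{\mathcal S}
\newcommand{\cL}{\mathcal L}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\fZ}{\mathfrak Z}
\newcommand{\fS}{\mathfrak S}
\newcommand{\cyl}{\mathrm{cyl}}
\newcommand{\past}{\mathrm{past}}

\title{Commutativity and the Absence of a Continuum\\
in Bell Causal Quantum Sequential Growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Quantum sequential growth replaces the transition probabilities of the
Rideout--Sorkin dynamics for causal sets by operators. We ask whether such a
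dynamics can be non-commutative, and whether it can grow a spacetime. We show
that invertible transition operators satisfying the Markov sum rule, path
independence and the Bell causality product rule commute, in any dimension and
for each of the four ways of ordering that rule. This settles the case left
open by Srivastava and Surya. We then show that whenever the quantum measure
extends to the sigma algebra, the histories with a continuum limit of dimension
$d\geq 2$ form a null event. So does a covariant event containing almost every
sprinkling of the standard spatially flat cosmologies. These two results need
covariance only for the state vectors, and hold also for every extendible
complex sequential growth model. Finally, with this weaker covariance and a
ratio form of Bell causality, we construct a non-commutative model whose
measure extends.
\end{abstract}

\tableofcontents

\section{Introduction}

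A dynamics for causal set quantum gravity \cite{blms} has to explain why a
discrete partial order should look like a Lorentzian manifold. The classical
sequential growth (CSG) models of Rideout and Sorkin \cite{rs} derive a dynamics
from order theoretic principles alone: elements are born one at a time, subject
to a Markov sum rule, covariance, and a condition known as Bell causality or
spectator independence. These models do not, however, produce manifolds.
Brightwell and Georgiou \cite{bg} proved that their continuum limits are
essentially semiorders, which have no spatial structure. The hope has been that
interference in a quantum version would do better (see, for example,
\cite[Section 2.3.3]{johnston}).

In quantum sequential growth (QSG) the probability measure becomes a Hilbert
space valued measure, generated by transition operators \cite{djs,sz}.
Covariant observables involve infinitely many stages, so one wants this measure
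to extend to a sigma algebra. For the complex ($\bC$SG) models, whose Hilbert
space is one dimensional, Dowker, Johnston and Surya \cite{djs} showed that the
extension can fail, and Surya and Zalel \cite{sz} found large families for
which it exists. Two questions then arise. Is there a non-commutative dynamics
beyond the complex models? And can an extendible dynamics, commutative or not,
grow a spacetime?

The first question was taken up by Srivastava and Surya \cite{ss}. Bell
causality equates two products of transition amplitudes, and for operators
these products must be ordered. Assuming that the transition operators are
invertible, they proved that two choices of ordering force commutativity. For a
third, causal past ordered Bell causality, they derived several commutation
relations and excluded a Pauli matrix representation, but left commutativity
open. Xu \cite{xu} reports commutativity for finite dimensional self-adjoint
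solutions and for several classes of $2\times2$ solutions, and lists the general
invertible case as open, along with the case in which only the state vectors
are covariant. On the second question we know of no result beyond the classical
models.

In this work we answer both questions for invertible transition operators. For
each of the four orderings of the product rule, path independent transition
operators commute and are given by the Rideout--Sorkin formula (Theorem
\ref{comm.thm}). If covariance is asked only of the state vectors, as in
\cite{sz}, one consequence of that formula survives: the amplitude for the past
of a new element to lie in a given stem depends on the stem only through its
cardinality (Theorem \ref{vol.thm}). We call this the \emph{volume law}. We show
that an extendible measure obeying it precludes manifold-like causal sets, both
at the discreteness scale (Theorem \ref{local.thm}) and at large scales (Theorem
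\ref{global.thm}). Interference therefore does not remove the obstruction found
in \cite{bg}.

Section \ref{gp.sec} sets up the growth models. Section \ref{alg.sec} proves
commutativity and the volume law, and Section \ref{geo.sec} derives the
geometric consequences. In Section \ref{ratio.sec} we show that relaxing both
the form of Bell causality and the form of covariance does allow an extendible
non-commutative model. Section \ref{disc.sec} discusses what remains open.
Appendix \ref{defs.app} collects order theoretic terms, and Appendix
\ref{spr.app} proves the facts about sprinklings that we need.

\section{Sequential Growth Models}\label{gp.sec}

A \emph{stem} is a finite past-closed subset of a causal set, possibly empty.
If $P$ is a stem of a finite non-empty causal set $C$, let $C+P$ be obtained by
adding a new maximal element with past $P$. We call $P$ the \emph{precursor} of
the transition $C\to C+P$. Sums over $P\subseteq S$ always run over stems. For
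stems $P,P'$ of $C$,
\begin{equation}\label{iso.eq}
(C+P)+P'\cong (C+P')+P .
\end{equation}

Starting from one element $e_1$, successive transitions generate a tree whose
\emph{nodes} are the finite naturally labelled causal sets. Let $\Omega_n$ be
the set of nodes with $n$ elements, and $\Omega$ the set of infinite branches,
or \emph{histories}, with elements $e_1,e_2,\ldots$ in order of birth. The
histories through a node $C$ form the cylinder set $\cyl(C)$. Cylinder sets
generate an algebra $\fZ$ and a sigma algebra $\fS$. An event in $\fS$ is
\emph{covariant} if it is closed under relabelling \cite{obs}.

\subsection{Classical and Complex Sequential Growth}

In the CSG and $\bC$SG models \cite{rs,sz} the transition $C\to C+P$ has
probability, respectively amplitude,
\begin{equation}\label{csg.eq}
q_n\sum_{k=0}^m(-1)^k\binom mk \frac{1}{q_{\varpi-k}} .
\end{equation}
Here $n=|C|$, $\varpi=|P|$, $m$ is the number of maximal elements of $P$, and
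$q_0=1,q_1,q_2,\ldots$ are non-zero coupling constants. The sum of
(\ref{csg.eq}) over the precursors contained in a stem $S$ is $q_n/q_{|S|}$,
because for any sequence $f$
\begin{equation}\label{mob.eq}
\sum_{P\subseteq S}\ \sum_{M\subseteq\max P}(-1)^{|M|}f(|P\setminus M|)=f(|S|).
\end{equation}
Indeed, for a fixed stem $R=P\setminus M$ the set $M$ ranges over all subsets
of $\min(S\setminus R)$, so the terms cancel unless $R=S$.

\subsection{Quantum Sequential Growth}

A QSG model consists of a Hilbert space $\cH$, a vector $\psi\in\cH$, and a
bounded operator $A(C,P)$ for each transition, depending only on the
isomorphism class of the pair $(C,P)$. It is \emph{non-singular} if every
$A(C,P)$ is invertible. We write $G(C)=A(C,\emptyset)$. For a node $C$, let
$W(C)$ be the product of the transition operators along its branch, with later
ones on the left, and put $\ket C=W(C)\psi$. The conditions on the dynamics are
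as follows.

\textbf{(a) Covariance.} $\ket C=\ket{C'}$ whenever $C\cong C'$. This is the
condition of \cite{sz}. It defines $\ket C$ for unlabelled $C$, and by
(\ref{iso.eq}) it gives
\begin{equation}\label{cov.eq}
A(C+P,P')A(C,P)\ket C=A(C+P',P)A(C,P')\ket C .
\end{equation}
The stronger condition \textbf{(a$'$) Path independence} is that $W(C)=W(C')$
whenever $C\cong C'$, or equivalently that (a) holds for every $\psi$.

\textbf{(b) Markov sum rule.} $\sum_{P\subseteq C}A(C,P)=1$.

\textbf{(c) Bell causality.} Let $B$ be a proper stem of $C$ and let $P,P'$ be
stems of $B$, so that the elements of $C\setminus B$ are spectators for both
precursors. Classically $A(C,P)A(B,P')=A(C,P')A(B,P)$. Each side can be ordered
in two ways, giving four operator versions of this \emph{product rule}:
\begin{align}
A(C,P)A(B,P')&=A(C,P')A(B,P), \tag{c1}\\
A(C,P)A(B,P')&=A(B,P)A(C,P'), \tag{c2}\\
A(B,P')A(C,P)&=A(B,P)A(C,P'), \tag{c3}\\
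A(B,P')A(C,P)&=A(C,P')A(B,P). \tag{c4}
\end{align}
We say that (c) holds if one of these four equations holds for all stems
$P'\subsetneq P\subseteq B\subsetneq C$.

As in the Bell families of \cite{ss}, $B$ may still contain spectators. We
impose nothing on precursors which are not nested. Nested precursors have
different sizes, so an ordering by precursor size reduces on them to (c2) or
(c4), whatever is prescribed for equal sizes. Condition (c) thus covers the time
ordered, non-time ordered and causal past ordered conditions of \cite{ss}.

\subsection{Extension and Null Events}

By (b), $\mu(\cyl(C))=\ket C$ defines a finitely additive vector measure on
$\fZ$. We say that $\mu$ \emph{extends} if it is the restriction of a countably
additive vector measure on $\fS$. A sufficient condition is
\begin{equation}\label{bv.eq}
\sup_n\sum_{C\in\Omega_n}\|\,\ket C\,\|<\infty .
\end{equation}
Indeed, $\mu$ is countably additive on $\fZ$ by compactness of $\Omega$, and a
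countably additive vector measure of bounded variation on an algebra extends to
the generated sigma algebra \cite{du}.

If $\mu$ extends, we call $\alpha\in\fS$ \emph{null} if $\mu(\alpha')=0$ for
every measurable $\alpha'\subseteq\alpha$. This is stronger than
$\mu(\alpha)=0$, which could result from cancellation.

\section{The Algebra of Transition Operators}\label{alg.sec}

This section contains two results. The first determines all the non-singular
path independent models.

\begin{theorem}\label{comm.thm}
In a non-singular QSG model satisfying (a$\,'$), (b) and (c), all transition
operators commute. If $Q_0=1$ and $Q_n$ is the value of $G$ on the $n$-element
antichain, then, with $n,\varpi,m$ as in (\ref{csg.eq}),
\begin{equation}\label{rs.eq}
A(C,P)=Q_n\sum_{k=0}^m(-1)^k\binom mk Q_{\varpi-k}^{-1}.
\end{equation}
Conversely, for any commuting invertible $Q_n$ with $Q_0=1$, these operators
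satisfy (a$\,'$), (b) and (c).
\end{theorem}

Call an element \emph{deep} if its past has at least two elements, and call a
causal set deep if it has a deep element. We say that $\mu$ obeys the
\emph{volume law} if
\begin{equation}\label{vol.eq}
\sum_{P\subseteq S}\ket{C+P}=\sum_{P\subseteq S'}\ket{C+P}
\end{equation}
for every node $C$ and all stems $S,S'$ of $C$ such that $|S|=|S'|$ and
$S\cap S'$ is deep. By (\ref{mob.eq}), all CSG and $\bC$SG models obey it,
including those in which some amplitudes vanish.

\begin{theorem}\label{vol.thm}
A non-singular QSG model satisfying (a), (b) and (c) obeys the volume law.
\end{theorem}

Both theorems follow from two lemmas. Throughout the section the model is
non-singular and satisfies (b) and (c). For a stem $S$ of $C$ define
\[
X(C,S)=\sum_{P\subseteq S}A(C,P).
\]

\subsection{Removing the Ordering Ambiguity}

The first lemma does not use covariance.

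\begin{lemma}\label{X.lem}
If $B$ is a stem of $C$ with $|B|\geq2$, then for every stem $P$ of $B$
\begin{equation}\label{X.eq}
A(C,P)=X(C,B)A(B,P)=A(B,P)X(C,B).
\end{equation}
\end{lemma}

\begin{proof}
We may assume $B\neq C$. It suffices to find some operator $Y$ satisfying
(\ref{X.eq}) in place of $X(C,B)$, since summing over $P$ then identifies it.
Passing to the opposite algebra preserves (b) and (\ref{X.eq}), and exchanges
(c1) with (c3) and (c2) with (c4). The arguments below are purely algebraic, so
only (c1) and (c2) need be considered. In both cases we take $Y=G(C)G(B)^{-1}$.

\emph{Ordering (c1).} Put $\tau(\emptyset)=1$, and $\tau(P)=A(P,P)G(P)^{-1}$ for
$P\neq\emptyset$. Taking $P'=\emptyset$ gives
$G(C)^{-1}A(C,P)=A(B,P)G(B)^{-1}$ whenever
$\emptyset\neq P\subseteq B\subsetneq C$, and the case $B=P$ shows that both
sides equal $\tau(P)$. Thus, for every $D$, we have $A(D,P)=\tau(P)G(D)$, and
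$G(D)$ commutes with $\tau(P)$ for $P\subsetneq D$. By (b),
$G(D)^{-1}=\sum_{P\subseteq D}\tau(P)$, so $G(D)$ commutes with $\tau(D)$ too.
Hence $G(B)$ and $G(C)$ commute with every $\tau(P)$, $P\subseteq B$, and
therefore with each other. This gives (\ref{X.eq}).

\emph{Ordering (c2).} Taking first $P'=\emptyset$ and then $P=B$ gives
\begin{equation}\label{two.eq}
A(C,P)=A(B,P)\,Y\quad(P\neq\emptyset),\qquad
A(C,P')=Y A(B,P')\quad(P'\neq B).
\end{equation}
So $Y$ commutes with $A(B,P)$ for $P\neq\emptyset,B$. Let $E$ be a one-element
stem of $B$, and put $T=A(E,E)=1-G(E)$ and $R=G(B)G(E)^{-1}$. The first identity
in (\ref{two.eq}) holds equally for the pairs $E\subsetneq B$ and
$E\subsetneq C$, where it gives $A(B,E)=TR$ and $A(C,E)=TYR$. Since $E\neq B$,
both identities in (\ref{two.eq}) apply to the precursor $E$, and so
\[
TYR=TRY=YTR .
\]
Thus $Y$ commutes with $R$ and $T$, hence with $G(B)=R(1-T)$, and finally, by
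(b), with $A(B,B)$. Now (\ref{X.eq}) follows from (\ref{two.eq}).
\end{proof}

In particular $X(C,B)=G(C)G(B)^{-1}$ is invertible, and
\begin{equation}\label{coc.eq}
X(D,B)=X(D,C)X(C,B)\qquad\text{for stems } B\subseteq C\subseteq D,\ |B|\geq2 .
\end{equation}

\subsection{Commutativity and the Volume Law}

The key observation is that covariance makes commutation transitive.

\begin{lemma}\label{sib.lem}
Assume (a). If $B$ is deep, then $[A(B,P),A(B,P')]\,\ket B=0$ for all stems
$P,P'$ of $B$.
\end{lemma}

\begin{proof}
Write $A_P=A(B,P)$ and $X_P=X(B+P,B)$. By Lemma \ref{X.lem} every $X_P$ commutes
with every $A_{P'}$, and (\ref{cov.eq}) reads
$X_PA_{P'}A_P\ket B=X_{P'}A_PA_{P'}\ket B$. Therefore
\[
X_P\,[A_P,A_{P'}]\,\ket B=A_PA_{P'}\,(X_P-X_{P'})\ket B .
\]
By invertibility, $[A_P,A_{P'}]\ket B=0$ if and only if
$X_P\ket B=X_{P'}\ket B$. This condition is thus an equivalence relation
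$P\approx P'$, and we must show that it has one class.

Let $E$ be a one-element stem. The operator $A_E$ does not depend on the choice
of $E$: for another choice $E'$, apply Lemma \ref{X.lem} to the stem $E\cup E'$,
whose two elements are exchanged by an automorphism. If $|S|\geq2$, Lemma
\ref{X.lem} shows that $X(B,S)$ commutes with $A_P$ for all $P\subseteq S$. It
therefore commutes with both $A_\emptyset$ and $A_E$.

Take a deep element $x\in B$, and put $D=\past(x)$ and $D^+=D\cup\{x\}$. The
proper stems of $D^+$ are the stems of $D$, so $A_{D^+}=X(B,D^+)-X(B,D)$. This
commutes with $A_\emptyset$ and $A_E$. Hence
$\emptyset\approx D^+\approx E$, and so $[A_E,A_\emptyset]\ket B=0$.

By induction on $|P|$, each $A_P$ is an integer combination of the operators
$X(B,S)$, $S\subseteq P$. Those with $|S|\geq2$ commute with $A_\emptyset$, and
the others are $A_\emptyset$ and $A_\emptyset+A_E$. So $[A_P,A_\emptyset]$ is a
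multiple of $[A_E,A_\emptyset]$, and $P\approx\emptyset$ for every $P$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{comm.thm}]
Under (a$'$), Lemma \ref{sib.lem} holds for every $\psi$. As $W(C)$ is
invertible, the operators $A(C,P)$ belonging to a fixed deep $C$ commute. Any
two causal sets $B,B'$ with at least two elements each are stems of a common
deep $C$, for instance their disjoint union with a three-element chain. Since
$A(B,P)=X(C,B)^{-1}A(C,P)$, and likewise for $B'$, all transition operators from
$B$ and $B'$ commute. For the one-element causal set $E$, (\ref{cov.eq}) gives
$G(E+E)(1-G(E))=A(E+\emptyset,E)G(E)$, that is,
\[
G(E)^{-1}=1+G(E+E)^{-1}A(E+\emptyset,E).
\]
So $G(E)$ and $1-G(E)$ commute with all the others.

The rest is the argument of \cite{rs}. By (c), $\tau(P)=A(C,P)G(C)^{-1}$ is
independent of $C$, and (\ref{cov.eq}) with $P'=\emptyset$ becomes
$G(C+P)=G(C+\emptyset)$. Repeatedly replacing a maximal element by an isolated
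one gives $G(C)=Q_{|C|}$. Then (b) says that
$\sum_{P\subseteq S}\tau(P)=Q_{|S|}^{-1}$ for all $S$. These equations determine
$\tau$ recursively, and by (\ref{mob.eq}) their solution gives (\ref{rs.eq}).

Conversely, the operators (\ref{rs.eq}) have the form $Q_{|C|}\tau(P)$ with
commuting factors, which gives (c). Condition (b) is (\ref{mob.eq}), and (a$'$)
holds because $W(C)=\prod_{i<|C|}Q_i\prod_{x\in C}\tau(\past(x))$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{vol.thm}]
We must show that $X(C,S)\ket C=X(C,S')\ket C$. If $S\neq S'$, deleting from $S$
a maximal element of $S\setminus S'$ and adding a minimal element of
$S'\setminus S$ gives a stem which contains $S\cap S'$ and is closer to $S'$. We
may therefore assume that $S=B+P$ and $S'=B+P'$, where $B=S\cap S'$ is deep.

Suppose first that $C=S\cup S'$. By Lemma \ref{X.lem},
$\ket C=X(S,B)A(B,P')A(B,P)\ket B$, so (\ref{coc.eq}) gives
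\[
X(C,S)\ket C=X(C,B)A(B,P')A(B,P)\ket B .
\]
By Lemma \ref{sib.lem} this is symmetric in $P$ and $P'$, as required.

A general $C$ is obtained from $S\cup S'$ by adding maximal elements one at a
time. Since $X(C,S)$ is a sum of transition operators from $C$, Lemma
\ref{sib.lem} and (\ref{coc.eq}) give, for any stem $R$ of $C$,
\[
X(C+R,S)\ket{C+R}=X(C+R,C)A(C,R)\,X(C,S)\ket C .
\]
The same holds for $S'$, so the identity passes from $C$ to $C+R$.
\end{proof}

\section{Preclusion of Manifold-like Causal Sets}\label{geo.sec}

We use two tests for manifold-likeness. The first is local. It compares the
numbers of two- and three-element intervals, in the spirit of Glaser and Surya
\cite{gs}, who observed numerically that interval abundances distinguish
percolated causal sets from sprinklings. If $x$ covers $e$, define
\begin{align*}
L(e,x)&=\#\{x' : x'\text{ covers }e,\ \past(x')\neq\past(x)\},\\
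I(e,x)&=\#\{z : x\text{ is the only element strictly between $e$ and $z$}\}.
\end{align*}
Call $e$ \emph{$K$-Lorentzian} if it has a cover, and every cover $x$ satisfies
\[
I(e,x)<\infty,\qquad L(e,x)\geq 2I(e,x)+K .
\]
This property does not refer to labels. In sprinklings of the standard
spatially flat cosmologies every element has it for every $K$ (Appendix
\ref{spr.app}).

The second test is coarse grained. Let $\pi(\ell,k)$ be $k^{-6}$ times the number
of six-tuples from $\{e_{\ell+1},\ldots,e_{\ell+k}\}$ which form two chains
$x_1\prec x_2\prec x_3$ and $y_1\prec y_2\prec y_3$, with every $x_i$
incomparable to every $y_j$.

\begin{theorem}\label{local.thm}
Suppose that $\mu$ obeys the volume law and extends. For each integer $K\geq2$,
outside a null event,
\[
\liminf_{n\to\infty}\frac1n\,\#\{i\leq n: e_i\text{ is $K$-Lorentzian}\}
\leq(2/3)^{K-1}.
\]
\end{theorem}

\begin{theorem}\label{global.thm}
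Suppose that $\mu$ obeys the volume law and extends. For any sequences
$\ell_j\geq0$ and $k_j\to\infty$, the event $\liminf_j\pi(\ell_j,k_j)>0$ is null.
\end{theorem}

In both proofs the volume law expresses a difference of transition amplitudes
as the amplitude of a further set of transitions. For probabilities this would
give an inequality. We first show that extension supplies the same inequalities
up to summable errors.

\subsection{Extension and Approximate Positivity}

Fix $\phi\in\cH$ and let $\nu(\alpha)=\mathrm{Re}\,\langle\phi,\mu(\alpha)\rangle$.
This is a finite signed measure on $\fS$ obeying the volume law. An event is
null if its total variation $|\nu|$ vanishes for every $\phi$, so we work with a
single $\nu$. Write $\nu(C)=\nu(\cyl(C))$ and, following \cite{sz}, consider
\[
V_n=\sum_{C\in\Omega_n}|\nu(C)|,\qquad
\delta(C)=\sum_{P\subseteq C}|\nu(C+P)|-|\nu(C)|\geq0 .
\]
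Then $\sum_{C\in\Omega_n}\delta(C)=V_{n+1}-V_n$. The sets in a Hahn decomposition
of $\nu$ can be approximated in $|\nu|$ by sets in $\fZ$, so $V_n$ increases to
$V=|\nu|(\Omega)$. Put $\epsilon_n=V-V_n$, which decreases to zero. The numbers
$|\nu|(\cyl(C))-|\nu(C)|$, $C\in\Omega_n$, are non-negative and sum to
$\epsilon_n$. Thus any $f\geq0$ depending only on the first $n$ elements satisfies
\begin{equation}\label{level.eq}
0\leq\int f\,d|\nu|-\sum_{C\in\Omega_n}|\nu(C)|f(C)\leq\epsilon_n\max f .
\end{equation}

For a fixed node $C$ and a set $\cS$ of its stems, define
\[
\omega(\cS)=\sum_{P\in\cS}|\nu(C+P)|,\qquad
\sigma(\cS)=\pm\sum_{P\in\cS}\nu(C+P),
\]
where the sign is that of $\nu(C)$, taken to be $+$ if $\nu(C)=0$. The difference
$\omega-\sigma$ is a sum of non-negative terms, and equals $\delta(C)$ on the set
of all stems. Hence
\begin{equation}\label{pos.eq}
0\leq\omega(\cS)-\sigma(\cS)\leq\delta(C).
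\end{equation}
Finally put $F(S)=\sigma(\{P:P\subseteq S\})$. On stems containing a fixed deep
stem, $F(S)$ depends only on $|S|$.

\subsection{The Discreteness Scale}

Let $x$ cover $e$ in a node $C$. Let $\cL$ be the set of precursors for which the
new element covers $e$, and $\cI$ the set for which $x$ is the only element
strictly between $e$ and the new element.

\begin{claim}\label{link.claim}
Suppose that $e$ has two covers in $C$ with different pasts, and that the stem
$N=\{z\in C:z\not\succeq e\}$ has two deep elements. Then
$\omega(\cL)\leq\omega(\cI)+2\delta(C)$.
\end{claim}

\begin{proof}
By definition,
\[
\sigma(\cL)=F(N\cup\{e\})-F(N),\qquad
\sigma(\cI)=F(N\cup\{e,x\})-F(N\cup\{e\}).
\]
The past of every cover of $e$ lies in $N\cup\{e\}$, so some cover $x'$ has
$N\not\subseteq\past(x')$. Let $y$ be maximal in $N\setminus\past(x')$. Then $y$
and $x'$ are both maximal in the stem $T=N\cup\{e,x'\}$. If $\cJ$ is the set of
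stems of $T$ containing both, then
\[
\sigma(\cJ)=F(T)-F(T\setminus\{y\})-F(T\setminus\{x'\})+F(T\setminus\{y,x'\}).
\]
All the stems displayed contain the deep stem $N\setminus\{y\}$. Comparing their
sizes, the volume law gives $\sigma(\cI)-\sigma(\cL)=\sigma(\cJ)$. By
(\ref{pos.eq}), $\sigma(\cJ)\geq-\delta(C)$, and so
$\omega(\cL)\leq\sigma(\cL)+\delta(C)\leq\omega(\cI)+2\delta(C)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{local.thm}]
Let $\theta=(2/3)^{K-1}$ and let $\Lambda_n$ be the event that $e_n$ is
$K$-Lorentzian. We show that
\begin{equation}\label{limsup.eq}
\limsup_n|\nu|(\Lambda_n\cap\alpha)\leq\theta\,|\nu|(\alpha)
\qquad\text{for all }\alpha\in\fS .
\end{equation}
By approximation it is enough to treat $\alpha\in\fZ$. Take $n$ so large that
$\alpha$ is a union of cylinder sets of nodes in $\Omega_n$, and let $\alpha_n$ be
the part of $\alpha$ on which two of $e_1,\ldots,e_{n-1}$ are deep. A
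$K$-Lorentzian element $e$ has at least two deep covers, since a cover is deep
unless its past is $\{e\}$. So $(\Lambda_n\cap\alpha)\setminus\alpha_n$ is
contained in the event that a second deep element exists but is not among the
first $n-1$. These events decrease to the empty set, and it suffices to bound
$|\nu|(\Lambda_n\cap\alpha_n)$.

Consider the nodes with at least $n$ elements whose cylinder sets lie in
$\alpha_n$. Call such a node \emph{active} if in it $e=e_n$ has two covers with
different pasts, and let $x$ be the earliest cover of $e$. Define a counter $J$,
equal to $0$ at stage $n$, which changes only in transitions from active nodes:
it rises by $1$ if the precursor is in $\cL$ and falls by $2$ if it is in $\cI$.
Freeze $J$ when it first reaches $K-1$, and put $\Phi=\theta\,(3/2)^J\in(0,1]$.

At an active node where $J$ is not frozen, Claim \ref{link.claim} gives
\[
\sum_P|\nu(C+P)|\bigl(\Phi(C+P)-\Phi(C)\bigr)
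=\Phi(C)\Bigl(\tfrac12\,\omega(\cL)-\tfrac59\,\omega(\cI)\Bigr)\leq\delta(C).
\]
At the other nodes the left side vanishes. In all cases, therefore,
\[
\sum_P|\nu(C+P)|\,\Phi(C+P)\leq|\nu(C)|\,\Phi(C)+2\delta(C).
\]
Summing over nodes and stages and using (\ref{level.eq}), the part of $\alpha_n$
on which $\Phi=1$ at stage $r>n$ has $|\nu|$-measure at most
$\theta|\nu|(\alpha)+2\epsilon_n+\epsilon_r$.

Suppose that $e_n$ is $K$-Lorentzian. The birth of the first cover counted by
$L(e,x)$ makes the node active. Without freezing, $J$ would then rise at least
$L(e,x)-1$ times and fall at most $I(e,x)<\infty$ times. It therefore reaches
$K-1$ at a finite stage. Letting $r\to\infty$ gives
$|\nu|(\Lambda_n\cap\alpha_n)\leq\theta|\nu|(\alpha)+2\epsilon_n$, which proves
(\ref{limsup.eq}).

Now let $f$ be the lower density in the theorem, and take $\alpha=\{f>\theta\}$.
Fatou's lemma and (\ref{limsup.eq}) give
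$\int_\alpha f\,d|\nu|\leq\theta|\nu|(\alpha)$, so $|\nu|(\alpha)=0$.
\end{proof}

\subsection{Large Scales}

Let $x,y$ be incomparable elements of a node $C$, and put
\[
R=\{z\in C:z\succeq x,\ z\not\succeq y\},\qquad
R'=\{z\in C:z\succeq y,\ z\not\succeq x\}.
\]
The next claim says that $R$ grows slowly once $R'$ is large.

\begin{claim}\label{urn.claim}
Suppose that the stem $N=\{z\in C:z\not\succeq x,\ z\not\succeq y\}$ is deep,
that $|R|=a$, and that $|R'|\geq b\geq1$. Then the set $\cS_0$ of precursors
containing $x$ but not $y$ satisfies
\[
\omega(\cS_0)\leq\frac ab\,|\nu(C)|+2\delta(C).
\]
\end{claim}

\begin{proof}
For $0\leq j\leq b$ let $R'_j$ consist of the $j$ earliest elements of $R'$. Both
$N\cup R'_j$ and $N\cup R\cup R'_j$ are stems. Let $\cS_j$ be the set of stems of
the latter which meet $R$. For $j=0$ this agrees with the definition of $\cS_0$,
and $\cS_0\subseteq\cS_j$. Write $g(i)$ for the common value of $F$ on the stems
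of size $|N|+i$ containing $N$. By (\ref{pos.eq}),
\[
\omega(\cS_0)\leq\omega(\cS_j)\leq g(j+a)-g(j)+\delta(C).
\]
Put $r=\lfloor b/a\rfloor+1$ and sum over $j=0,a,\ldots,(r-1)a$. The sum
telescopes, and $g(ra)-g(0)$ is the value of $\sigma$ on a set of precursors, so
\[
r\bigl(\omega(\cS_0)-\delta(C)\bigr)\leq g(ra)-g(0)\leq|\nu(C)|+\delta(C).
\]
The claim follows because $1/r\leq\min(1,a/b)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{global.thm}]
By Fatou's lemma it suffices to show that
\begin{equation}\label{mean.eq}
\lim_{k\to\infty}\ \sup_{\ell\geq0}\int\pi(\ell,k)\,d|\nu|=0 .
\end{equation}
Histories which are not deep have no three-element chain. It is therefore enough
to prove (\ref{mean.eq}) with the integral restricted to the event $\alpha$ that
$\{e_1,\ldots,e_{n_0}\}$ is deep, for each fixed $n_0$.

For $\ell<i<j\leq\ell+k$, let $b_{ij}$ be the number of elements $z\succeq e_i$
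born before $e_j$. Let $a_{ij}(n)$ be the number of elements $z$ among the first
$n$ with $z\succeq e_j$ and $z\not\succeq e_i$. In a six-tuple counted by $\pi$ we
may assume, at the cost of a factor $2$, that $y_2$ is born before $x_2$. If
$y_1=e_i$ and $x_2=e_j$, there are at most $b_{ij}$ choices for $y_2$ and at most
$a_{ij}(\ell+k)$ for $x_3$. Hence, for any $0<\beta<1$,
\begin{equation}\label{count.eq}
\pi(\ell,k)\leq\frac2{k^4}\sum_{i<j}b_{ij}\,a_{ij}(\ell+k)
\leq2\beta+\frac{2n_0}k
+\frac2{k^3}\sum_{n_0<i<j}a_{ij}(\ell+k)\,\mathbf 1_{\{b_{ij}\geq\beta k\}} .
\end{equation}

Fix $i,j$ in the last sum. Let $\gamma$ be the part of $\alpha$ on which
$b_{ij}\geq\beta k$ and $e_i\not\prec e_j$; if $e_i\prec e_j$ then $a_{ij}=0$. The
event $\gamma$ is decided at stage $j$, and is empty unless $j>\beta k$. For
$j\leq n\leq\ell+k$ let $M_n$ be the sum of $|\nu(C)|\,a_{ij}(n)$ over the nodes
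$C\in\Omega_n$ with $\cyl(C)\subseteq\gamma$. Then $M_j\leq V$. Claim
\ref{urn.claim} applies at these nodes with $x=e_j$, $y=e_i$ and $b=b_{ij}$, since
$N$ contains the first $n_0$ elements. As $a_{ij}\leq k$, it gives
\[
M_{n+1}\leq\Bigl(1+\frac1{\beta k}\Bigr)M_n+(k+2)(V_{n+1}-V_n).
\]
Iterating at most $k$ times and using (\ref{level.eq}),
\[
\frac1k\int_\gamma a_{ij}(\ell+k)\,d|\nu|
\leq e^{1/\beta}\Bigl(\frac Vk+3\epsilon_{\lceil\beta k\rceil}\Bigr)+\epsilon_k .
\]
This tends to zero as $k\to\infty$, uniformly in $\ell,i,j$. By (\ref{count.eq}),
$\limsup_k\sup_\ell\int_\alpha\pi(\ell,k)\,d|\nu|\leq2\beta V$, and $\beta$ is
arbitrary.
\end{proof}

\subsection{Consequences for Spacetimes}

Let $M$ be a non-empty open region of finite volume in a strongly causal
spacetime. In the sense of \cite{bg}, a history has \emph{continuum limit} $M$
if, for every $r$, the order induced on $r$ independent uniform samples from
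$\{e_1,\ldots,e_k\}$ converges in distribution, as $k\to\infty$, to the causal
order on $r$ independent uniform points of $M$. If $\dim M\geq2$, then $M$
contains two spacelike separated open sets, and so $\lim_k\pi(0,k)>0$. Combining
this and Appendix \ref{spr.app} with Theorems \ref{vol.thm}, \ref{local.thm} and
\ref{global.thm} gives our main physical conclusion.

\begin{corollary}\label{main.cor}
Consider a non-singular QSG model satisfying (a), (b) and (c), or any CSG or
$\bC$SG model, and suppose that its measure extends.
\begin{enumerate}
\item The histories with a continuum limit of dimension $d\geq2$ are contained in
a null event.
\item The covariant event that every element is $2$-Lorentzian is null. This
event contains every natural labelling of almost every sprinkling of each
spacetime in Lemma \ref{spr.lem}, in particular of the flat radiation, matter and
$\Lambda$CDM universes (the last at sufficiently high density).
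\end{enumerate}
\end{corollary}

\section{The Ratio Rule and a Non-Commutative Example}\label{ratio.sec}

For non-zero numbers the product rule is equivalent to an equality of ratios.
For operators it is not, so one may try replacing (c) by
\begin{equation}
A(C,P)A(C,P')^{-1}=A(B,P)A(B,P')^{-1}\tag{r}
\end{equation}
for all stems $P,P'$ of a non-empty stem $B$ of $C$. The outcome now depends on
the form of covariance.

\begin{theorem}\label{ratio.thm}
A non-singular QSG model satisfying (a$\,'$), (b) and (r) is commutative, and so
has the form (\ref{rs.eq}). There is, however, a non-commutative, non-singular
model satisfying (a), (b) and (r), whose measure extends and whose vectors
$\ket C$ span a dense subspace of $\cH$.
\end{theorem}

\begin{proof}
Under (r), $\tau(P)=A(C,P)G(C)^{-1}$ is independent of $C$, and
$W(C+P)=\tau(P)W(C+\emptyset)$. Using (a$'$) and (\ref{iso.eq}),
\[
W(C+P+P')=\tau(P')\tau(P)\,W(C+\emptyset+\emptyset).
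\]
The left side is symmetric in $P$ and $P'$, so the $\tau(P)$ commute. Since
$G(C)^{-1}=\sum_{P\subseteq C}\tau(P)$, so do all the transition operators. Then
(r) implies (c), and Theorem \ref{comm.thm} applies.

For the example, let $\cH$ have orthonormal basis $u_1,u_2,\ldots$, and let
$\cH_n$ be the span of $u_1,\ldots,u_n$. Put $\kappa_n=2^{1-n}/|\Omega_n|$ and let
$s(C)\geq2$ be the number of stems of $C$. Assign $\psi=u_1$ to the one-element
causal set and, for $|C|=n$, set
\[
\ket{C+P}=\kappa_{n+1}u_{n+1}\quad(P\neq C),\qquad
\ket{C+C}=\ket C-(s(C)-1)\kappa_{n+1}u_{n+1}.
\]
The second case occurs exactly when the new causal set has a unique maximal
element. By induction, $\ket C$ depends only on the isomorphism class of $C$ and
is a non-zero vector of $\cH_{|C|}$. These vectors span a dense subspace, and
$\sum_P\ket{C+P}=\ket C$. The sum in (\ref{bv.eq}) increases by at most
$2|\Omega_{n+1}|\kappa_{n+1}=2^{1-n}$ at stage $n$, so the measure extends.

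It remains to find the operators. Let $\tau(\emptyset)=1$. For each isomorphism
class $C$, in order of increasing $n=|C|$, choose $\tau(C)$ to preserve
$\cH_{n+1}$, to be the identity on $\cH_{n+1}^\perp$, and to send
$\kappa_{n+1}u_{n+1}$ to $\ket{C+C}$. Put $Z(C)=\sum_{P\subseteq C}\tau(P)$. Then
\[
\tau(P)\ket{C+\emptyset}=\ket{C+P}\quad(P\subseteq C),\qquad
Z(C)\ket{C+\emptyset}=\ket C .
\]
The operator $Z(C)$ preserves $\cH_{n+1}$ and equals $s(C)$ on its complement. On
$\cH_{n+1}$ the last columns of $\tau(C)$ and $Z(C)$ are fixed and non-zero. The
other columns of $\tau(C)$ are free, and those of $Z(C)$ differ from them by
fixed vectors. Both determinants are thus non-zero polynomials in the free
entries, which we choose so that neither vanishes.

The operators $A(C,P)=\tau(P)Z(C)^{-1}$ are invertible, satisfy (b) and (r), and
send $\ket C$ to $\ket{C+P}$, so (a) holds. If they commuted they would satisfy
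(c), and hence the volume law. But let $B$ be the three-element chain, $S=B+B$,
$S'=B+\emptyset$ and $C=S\cup S'$. The two sides of (\ref{vol.eq}) are then
$5\kappa_6u_6$ and $8\kappa_6u_6$.
\end{proof}

\section{Discussion}\label{disc.sec}

The product form of Bell causality leaves no room for a non-commutative,
non-singular, path independent dynamics. Its geometric content is the volume
law, which makes the growth blind to the shape of a stem. A quantum dynamics
might have escaped the consequences through cancellations between amplitudes.
But extension bounds the total amount of cancellation, by making the defects
$\delta(C)$ summable. Thus the property that makes all covariant observables
measurable in the models of \cite{sz} also precludes a continuum in them.

These results have definite limits. Theorems \ref{local.thm} and
\ref{global.thm} concern the late stages of a fixed model. They do not exclude a
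finite manifold-like epoch, and unlike the classical result of \cite{bg} they do
not treat sequences of models with varying couplings. They also say nothing
about measures that fail to extend, such as complex percolation \cite{djs}. On
the algebraic side, we have not classified singular operator valued models,
orderings that vary from one nested pair of precursors to another, or the mirror
image of (r), with the inverses on the left. Our proof also uses (c) when $B$
still contains spectators.

The model of Theorem \ref{ratio.thm} is not a physical proposal. It does show
that covariance, the Markov sum rule, a form of spectator independence and
extension are compatible with non-commutativity and with failure of the volume
law. Whether a natural model of this kind can grow a spacetime is open.

\appendix

\section{Order Theoretic Terms}\label{defs.app}

\begin{itemize}
\item A \emph{causal set} is here a countable set with a strict partial order
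$\prec$ in which every $\past(x)=\{y:y\prec x\}$ is finite.
\item A labelling $e_1,e_2,\ldots$ is \emph{natural} if $e_i\prec e_j$ implies
$i<j$.
\item An element $x$ \emph{covers} $e$ if $e\prec x$ and no element lies strictly
between them.
\item A \emph{chain} is a set of pairwise comparable elements, and an
\emph{antichain} a set of pairwise incomparable ones. We write $\max P$ and
$\min P$ for the sets of maximal and minimal elements of $P$.
\item A \emph{sprinkling} of a spacetime at density $\rho$ is a Poisson process
with intensity $\rho$ times the volume measure, ordered by the causal relation.
\end{itemize}

\section{Sprinklings Have Lorentzian Elements}\label{spr.app}

We write $p\ll q$ for $q\in I^+(p)$, and $v(p,z)$ for the volume of
$J^+(p)\cap J^-(z)$.

\begin{lemma}\label{spr.lem}
Let $M$ be a globally hyperbolic spacetime in which the past of each point has
finite volume, and let $\rho>0$. Suppose that for all $p\ll q$,
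\[
\text{(i)}\ \ \mathrm{vol}\bigl(I^+(p)\setminus J^+(q)\bigr)=\infty,\qquad
\text{(ii)}\ \ \int_{J^+(q)}e^{-\rho v(p,z)/2}\,d\mathrm{vol}(z)<\infty .
\]
Then almost surely every element of a sprinkling at density $\rho$ is
$K$-Lorentzian for every $K$.
\end{lemma}

\begin{proof}
Restrict $p,q$ to a countable dense set. A Poisson variable of mean $\lambda$ is
at most $k$ with probability at most $2^ke^{-\lambda/2}$. By (ii) and the Mecke
formula \cite{lp}, almost surely the following holds for all $p\ll q$ and all $k$:

$(*)$ only finitely many sprinkled $z\in J^+(q)$ have at most $k$ other sprinkled
points in $J^+(p)\cap J^-(z)$.

Almost surely, also, every $I^+(p)\setminus J^+(q)$ contains a sprinkled point,
and all related pairs of sprinkled points are timelike separated.

If an element $e$ had finitely many covers, we could choose $e\ll p\ll q$ with
$q$ to the past of all of them. A sprinkled point in $I^+(p)\setminus J^+(q)$
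would then lie above $e$ without being equal to or above any cover of $e$, which
is impossible. So $e$ has infinitely many covers. Applying $(*)$ with
$p\ll q\ll e$ shows that only finitely many of them share any given past, so
$L(e,x)=\infty$ for each cover $x$. Applying $(*)$ with $e\ll p\ll q\ll x$ and
$k=1$ gives $I(e,x)<\infty$.
\end{proof}

Consider now the metric $a(\eta)^2(-d\eta^2+d\mathbf x^2)$ on
$(0,\eta_*)\times\mathbb R^{d-1}$, with $d\geq2$ and $a$ positive and
non-decreasing. Pasts have finite volume. Given $p\ll q$, choose $s>0$ such that
$J^+(q)\subseteq J^+(p+s\partial_\eta)$. Then $I^+(p)\setminus J^+(q)$ contains a
shell of coordinate thickness $s$ along the light cone of $p$, so (i) holds
whenever $\int^{\eta_*}a^d\,d\eta=\infty$. This is so in both of the following
cases, in which we check (ii).

\emph{Power law expansion.} Let $\eta_*=\infty$ and let $a$ grow at most
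polynomially. If $z\in J^+(q)$ lies at conformal time $t$ after $p$, its squared
proper time from $p$ in the flat metric is at least $t^2-(t-s)^2\geq st$. So
$v(p,z)\geq c\,t^{d/2}$ for some $c>0$, and (ii) holds for every $\rho$. This
covers the radiation and matter dominated universes.

\emph{Asymptotically de Sitter expansion.} Let $\eta_*<\infty$ and
$a\sim1/(H\xi)$ as $\xi=\eta_*-\eta\to0$. For $z\in J^+(q)$, the set
$J^+(p)\cap J^-(z)$ contains the past cone of $z$ down to conformal depth $s/2$.
Hence $v(p,z)\geq(b_dH^{-d}+o(1))\log(1/\xi)$, where $\xi$ is evaluated at $z$ and
$b_d$ is the volume of the unit ball in $\mathbb R^{d-1}$. The coordinate cross
sections of $J^+(q)$ are bounded and the volume element is $O(\xi^{-d})$, so (ii)
holds if $\rho\,b_dH^{-d}>2(d-1)$. This covers the flat $\Lambda$CDM universe.

\end{document}
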